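\documentclass[runningheads,12pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[margin=1.05in]{geometry}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HRT}{\textsf{HRT}}
\newcommand{\HRHT}{\textsf{HR-HT}}
\newcommand{\MS}[1]{\textnormal{\textsc{MinSum}}$^{#1}$}
\newcommand{\MM}[1]{\textnormal{\textsc{MinMax}}$^{#1}$}
\newcommand{\MC}{\textnormal{\textsc{MinCost}}$(\mathcal F)$}

\begin{document}
\title{Capacity Modification for Strong Stability:\\ Two-Sided Ties, Dichotomies and\\ Optimal Approximation Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Capacity Modification for Strong Stability}
\institute{}
\maketitle

\begin{abstract}
A Hospitals/Residents instance with ties may have no strongly stable matching. Ranjan, Nasre and Nimbhorkar showed that the least total quota increase that creates one can be found in polynomial time, provided that no resident has a tie.

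We determine how far this hypothesis can be relaxed. The problem stays polynomial, even with forced edges, if residents may have ties with at most one hospital ranked above them. For every other class of resident lists closed under deleting entries, it is NP-complete even to decide whether some increase works. We prove the corresponding dichotomies when quotas may only decrease and when they may move in both directions. In particular, for strict resident lists, the least total decrease can be found in linear time, while the two-directional problem is NP-hard.

For strict resident lists and hospital ties of length at most $\ell+1$, we also determine the best approximation ratios, assuming $\mathrm P\ne\mathrm{NP}$. For the maximum change of a quota, the ratio is $\ell$ in either one-directional model and $\lceil\ell/2\rceil$ in the two-directional model. For increases with per-unit costs it is $c_{\max}/c_{\min}$, a special case of a formula for general cost functions.
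\end{abstract}

\section{Introduction}

In the Hospitals/Residents problem~\cite{GS}, residents are assigned to hospitals of limited capacity, and each side ranks the other. When rankings contain ties, strong stability~\cite{Irving,IMS03} forbids a resident and a hospital from deviating together so that one gains and the other does not lose. Among other things, a hospital cannot turn away an applicant while admitting another of equal rank. Strongly stable matchings need not exist, which leads to the question of how little the quotas must change for one to exist.

Ranjan, Nasre and Nimbhorkar~\cite{RNN} studied this question for quota increases and strict resident lists. Their main algorithm minimizes the total increase in polynomial time. They also proved that minimizing the maximum increase, or the total cost with costs in $\{0,1\}$, is NP-hard. They left open the approximability of the maximum increase, the treatment of quota reductions, and the identification of tractable cost structures.

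Ties in residents' lists are excluded in~\cite{RNN} because they can defeat every augmentation. A resident $r$ who is indifferent between two hospitals $h_1,h_2$, neither of which has another applicant, blocks with the one it does not join. But augmentation can also resolve such a tie. Suppose that $r$ ranks a third hospital $h$ first, and that $h$ has quota one and a better applicant. A second position at $h$ then produces a strongly stable matching. Here there is only one way to lift $r$ above its tie. We show that the problem is tractable when there is at most one such way, and that two ways already make it hard.

\subsection{Preliminaries and notation}

An \HRT\ instance is a bipartite graph $G=(\RR\cup\HH,E)$ of residents and hospitals, with $n$ vertices and $m$ edges, and a positive integer quota $q(h)$ for each hospital. Every vertex $v$ has a weak order $\succeq_v$ on its neighbors, with strict part $\succ_v$ and indifference $\sim_v$. A \emph{tie} is an indifference class with at least two members. Lists are written from best to worst, with ties in parentheses. An \HRHT\ instance is one in which no resident has a tie.

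For $E'\subseteq E$, let $E'(v)$ be the set of neighbors of $v$ in $E'$. A matching for a quota vector $q'\in\mathbb Z_{\ge0}^{\HH}$ is a set $M\subseteq E$ with $|M(r)|\le1$ for all residents and $|M(h)|\le q'(h)$ for all hospitals. We call $|M(h)|$ the \emph{load} of $h$, and $h$ is \emph{full} if its load is $q'(h)$. We also write $M(r)$ for the partner of $r$. For an unmatched resident this is $\bot$, which is worse than every neighbor.

\begin{definition}[Strong stability]
A matching $M$ is \emph{strongly stable} if every $(r,h)\in E\setminus M$ satisfies the following.
\begin{description}
\item[(S1)] If $h\succ_r M(r)$, then $h$ is full and $r'\succ_h r$ for all $r'\in M(h)$.
\item[(S2)] If $h\sim_r M(r)$, then $h$ is full and $r'\succeq_h r$ for all $r'\in M(h)$.
\end{description}
A quota vector is \emph{solvable} if it admits a strongly stable matching.
\end{definition}

The \emph{shape} of a list is the sequence of sizes of its indifference classes. For example, $h_1,h_2,(h_3,h_4)$ has shape $\langle1,1,2\rangle$. A family of shapes is \emph{hereditary} if it is closed under deleting an entry from a list. A resident's list is \emph{shallow} if each of its ties has at most one hospital strictly above it. Strict lists are shallow, and a shallow list and its tie may be arbitrarily long.

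\subsection{Our problems and contributions}

\noindent\underline{\MS{+}, \MS{-}, \MS{\pm}:} Given an \HRT\ instance, find a solvable $q'$ minimizing $\sum_h|q'(h)-q(h)|$, or report that there is none. The superscript $+$ requires $q'\ge q$, the superscript $-$ requires $0\le q'\le q$, and $\pm$ allows every $q'\ge0$. In the version with \emph{forced edges} we are also given $Q\subseteq E$, and $q'$ must admit a strongly stable matching containing $Q$.

\begin{theorem}\label{thm:alg}
\MS{+} with forced edges is solvable in polynomial time if every resident without a forced edge has a shallow list. Hospital lists may contain arbitrary ties. Moreover, the matchings of all optimal solutions match the same residents.
\end{theorem}

The polynomial-time results \cite[Theorems 1.2 and 1.3]{RNN} are the case of strict resident lists. The next theorem shows that shallowness cannot be weakened, and classifies the other two models.

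\begin{theorem}\label{thm:dich}
Let $\mathcal S$ be a hereditary family of shapes. Consider the \HRT\ instances in which every resident's list has its shape in $\mathcal S$.
\begin{enumerate}
\item[(a)] \MS{+} is polynomial if all shapes in $\mathcal S$ are shallow. Otherwise it is NP-complete to decide whether any solvable $q'\ge q$ exists, even with unit quotas and strict hospital lists.
\item[(b)] \MS{-} is solvable in linear time if no shape in $\mathcal S$ has a tie. Otherwise it is NP-hard.
\item[(c)] \MS{\pm} is polynomial if $\mathcal S$ allows only lists of length at most one. Otherwise it is NP-hard. It is NP-hard even for \HRHT\ instances in which resident lists and hospital ties have length at most two.
\end{enumerate}
\end{theorem}

Our remaining results concern \HRHT\ instances, where a solution always exists.

\medskip
\noindent\underline{\MM{+}, \MM{-}, \MM{\pm}:} Given an \HRHT\ instance, find a solvable $q'$ minimizing $\max_h|q'(h)-q(h)|$, subject to the same three restrictions.

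\begin{theorem}\label{thm:minmax}
Fix $\ell\ge1$ and consider \HRHT\ instances with ties of length at most $\ell+1$. Let $\rho=\ell$ for \MM{+} and \MM{-}, and let $\rho=\lceil\ell/2\rceil$ for \MM{\pm}. In each problem the optimum is at most $\rho$, and there is a polynomial-time $\rho$-approximation. If $\rho\ge2$, it is NP-hard to distinguish optimum at most $1$ from optimum $\rho$.

With unrestricted ties, each problem is NP-hard to approximate within $n^{1-\varepsilon}$, for every fixed $0<\varepsilon<1$. Both lower bounds hold with master lists on both sides.
\end{theorem}

The upper bound for \MM{+} comes from \cite[Theorem 1.6]{RNN}. The hardness proof in that paper separates optimum $1$ from optimum at least $2$.

\medskip
\noindent\underline{\MC:} Fix a finite set $\mathcal F$ of nondecreasing, polynomial-time computable functions $f:\mathbb Z_{\ge0}\to\mathbb Q_{\ge0}$ with $f(0)=0$. Given an \HRHT\ instance and a function $f_h\in\mathcal F$ for each hospital, find a solvable $q'\ge q$ minimizing $\sum_h f_h(q'(h)-q(h))$.

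\begin{theorem}\label{thm:cost}
Fix $\ell\ge1$, put
\[
\alpha=\max_{f\in\mathcal F,\ 1\le s\le\ell}\frac{f(s)}s,
\qquad
\beta=\inf_{f\in\mathcal F,\ t\ge1}\frac{f(t)}t,
\]
and assume $\alpha>0$. Consider \MC\ with ties of length at most $\ell+1$. If $\beta>0$, it has a polynomial-time $(\alpha/\beta)$-approximation. For every constant $1\le\rho<\alpha/\beta$, where $\alpha/0=\infty$, it is NP-hard to approximate within $\rho$, even with unit quotas and master lists on both sides.
\end{theorem}

For per-unit costs drawn from a fixed finite set of positive rationals, the best ratio is therefore $c_{\max}/c_{\min}$, already for ties of length two. Thus any two distinct costs make the problem NP-hard. For the sum of $p$th powers of the increases, with $p$ a positive integer, the best ratio is $\ell^{p-1}$.

\subsection{Related Work}

\noindent\textbf{Capacity Modification:} The closest work is~\cite{RNN}. The counting argument in Lemma~\ref{lem:opt} extends theirs, and we reuse their device of placing a long tie at the end of a hospital's list to penalize the loss of its better applicants. For strict preferences, Chen and Cs\'aji~\cite{CC} proved that minimizing the total increase needed to match all residents stably is NP-hard. Residents who must be matched also drive our hardness proof for \MS{+}. Gokhale et al.~\cite{GNSV} change capacities to obtain a prescribed pair or matching. Changes in both directions have been studied for couples~\cite{NV,WXB} and for non-bipartite markets~\cite{Glitzner}.

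Kamiyama~\cite{Kam1} showed that, in the one-to-one setting, deleting the fewest agents from one side to obtain a super-stable matching is polynomial. This covers the unit-quota case of \MS{-} for \HRHT. The proposal process that we use for \MS{-} is known. It underlies the H-stable score-limits of Bir\'o and Kiselgof~\cite{BK} and the bounded-tie algorithm of~\cite{RNN}. Our contribution there is its optimality for arbitrary quotas.

\smallskip
\noindent\textbf{Strong Stability:} For fixed quotas, existence can be decided in polynomial time~\cite{Irving,IMS03,KMMP}. Our Rule~3 adapts the critical-set step of Irving~\cite{Irving} and of Irving, Manlove and Scott~\cite{IMS03} to a setting where only lower bounds on the final quotas are known. Kamiyama~\cite{Kam2} proved hardness for a one-to-one model in which unmatched hospitals may close. The variable gadget in Section~\ref{sec:hard} is similar to the one used there.

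\medskip
\noindent\textbf{Organization of the paper:} Section~\ref{sec:plus} treats \MS{+}, and Section~\ref{sec:minus} treats \MS{-} and \MS{\pm}. Section~\ref{sec:approx} derives Theorems~\ref{thm:minmax} and~\ref{thm:cost} from one construction.

\section{MINSUM Problem with Two-Sided Ties}\label{sec:plus}

We may assume that no resident has two forced edges, since otherwise there is no solution. Call $M$ \emph{admissible} if $Q\subseteq M$ and $M$ is strongly stable for some $q'\ge q$.

\subsection{Our algorithm}

The algorithm collects facts that hold for all admissible matchings. It keeps a shrinking set $A$ of \emph{alive} edges and a growing set $U$ of residents, subject to the invariant
\begin{equation}\label{eq:inv}
\text{every admissible matching is contained in $A$ and matches all of $U$.}
\end{equation}
An edge is \emph{fixed} if it is the only alive edge of a resident in $U$. An edge $(r,h)\in E$, whether alive or not, is
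\begin{itemize}
\item \emph{offered} if fewer than $q(h)$ residents $r'\in A(h)$ satisfy $r'\succ_h r$, or if some fixed edge $(r',h)$ has $r\succeq_h r'$;
\item \emph{binding} if fewer than $q(h)$ residents $r'\in A(h)\setminus\{r\}$ satisfy $r'\succeq_h r$, or if some fixed edge $(r',h)$ has $r\succ_h r'$.
\end{itemize}
The following is immediate from the definitions.
\begin{description}
\item[(F1)] Binding edges are offered. If $(r',h)$ is offered, then $(r,h)$ is offered whenever $r\succeq_h r'$, and binding whenever $r\succ_h r'$.
\end{description}
The first two rules are local. To delete an edge means to remove it from $A$.
\begin{description}
\item[Rule 1.] If $(r,h)$ is offered, add $r$ to $U$ and delete every $(r,h')$ with $h\succ_r h'$.
\item[Rule 2.] If $(r,h)$ is binding, delete every $(r,h')$ with $h'\ne h$ and $h\succeq_r h'$.
\end{description}

Suppose that neither rule changes $(A,U)$. Let $B$ be the set of alive binding edges, and let $T$ be the set of alive edges that are offered but not binding. Put $k(h)=\max\{0,q(h)-|B(h)|\}$ if $T(h)\neq\emptyset$, and $k(h)=0$ otherwise. Then the following hold.
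\begin{description}
\item[(F2)] A resident is indifferent among its edges in $B\cup T$ and has no worse alive edge. A resident with an edge in $B$ has no other edge in $B\cup T$.
\item[(F3)] If $T(h)\ne\emptyset$, then $|T(h)|>k(h)$.
\end{description}
Fact (F2) holds because Rules 1 and 2 have no effect. For (F3), take $r\in T(h)$. As $(r,h)$ is not binding, $h$ ranks at least $q(h)$ other members of $A(h)$ at least as high as $r$. By (F1), $|B(h)|+|T(h)|>q(h)$.

Let $N$ be a largest subset of $T$ with $|N(r)|\le1$ for all residents and $|N(h)|\le k(h)$ for all hospitals. Call $h$ \emph{deficient} if $|N(h)|<k(h)$. Direct the edges of $T\setminus N$ from hospitals to residents, and those of $N$ from residents to hospitals. Let $Z$ and $S$ be the sets of residents and of hospitals reachable from the deficient hospitals, where $S$ includes the deficient hospitals themselves. Since $N$ is maximum, it covers every resident of $Z$. Hence each resident of $Z$ has at least two edges in $T$, and its partner in $N$ lies in $S$.

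\begin{description}
\item[Rule 3.] For each $r\in Z$, delete all edges in the tie of $r$ that contains $T(r)$.
\end{description}

\begin{algorithm}[ht]
\caption{\MS{+} with forced edges and shallow lists}\label{alg:plus}
\DontPrintSemicolon
$U\gets\{r: Q(r)\neq\emptyset\}$ and $A\gets Q\cup\{(r,h)\in E:r\notin U\}$\;
apply Rules 1 and 2 until neither changes $(A,U)$\label{line:loop}\;
\lIf{some $r\in U$ has no alive edge}{\Return ``no solution''}
compute $B$, $T$, $k$ and $N$\;
\lIf{some hospital is deficient}{apply Rule 3 and go to Line~\ref{line:loop}}
$M^*\gets B\cup N$\;
for each $r\in U$ not yet matched in $M^*$, add one of its edges in $T$ to $M^*$\label{line:extend}\;
\Return $M^*$ and the quotas $q^*(h)=\max\{q(h),|M^*(h)|\}$\;
\end{algorithm}

If some hospital is deficient, then $Z\ne\emptyset$ by (F3), so Rule~3 deletes an edge. The pair $(A,U)$ changes at most $m+n$ times, and $N$ is found by a maximum flow computation. Thus Algorithm~\ref{alg:plus} runs in polynomial time. Lemma~\ref{lem:shallow} below shows that Line~\ref{line:extend} can be carried out.

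\subsection{Correctness and optimality of our algorithm}

\begin{lemma}\label{lem:inv}
Invariant~\eqref{eq:inv} holds throughout. In particular, the answer ``no solution'' is correct whenever it is given.
\end{lemma}

\begin{proof}
The invariant holds initially. Assume that it holds before a rule is applied, and let $M$ be admissible. Then $M\subseteq A$, all fixed edges lie in $M$, and every full hospital $h$ has load at least $q(h)$.

If $h\succ_r M(r)$, then by (S1) the set $M(h)$ has at least $q(h)$ members, all strictly better than $r$. So $(r,h)$ is not offered. This justifies Rule~1. If $(r,h)\notin M$ and $h\succeq_r M(r)$, then $M(h)$ has at least $q(h)$ members, all different from $r$ and at least as good as $r$. So $(r,h)$ is not binding. This justifies Rule~2.

For Rule~3, let $X\subseteq Z$ consist of the residents whose edge in $M$ would be deleted, and suppose that $X\ne\emptyset$. We claim that
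\begin{equation}\label{eq:count}
|M(h)\cap X|\ge|N(h)\cap X|\qquad\text{for every }h\in S.
\end{equation}

\emph{Case 1: $T(h)\cap X\subseteq M(h)$.} Then \eqref{eq:count} follows from $N\subseteq T$.

\emph{Case 2: some $r\in T(h)\cap X$ is not in $M(h)$.} Here $h\sim_r M(r)$. By (S2) and (F1), $|M(h)|\ge q(h)$ and $M(h)\subseteq B(h)\cup T(h)$. Hence $|M(h)\cap T(h)|\ge k(h)$. A member of $M(h)\cap T(h)$ that lies in $Z$ belongs to $X$. A member outside $Z$ belongs to $N(h)$, since otherwise it would be reachable from $h$. Therefore
\begin{align}
|M(h)\cap X|&\ge k(h)-|N(h)\setminus Z|\notag\\
&=|N(h)\cap X|+|N(h)\cap(Z\setminus X)|+\bigl(k(h)-|N(h)|\bigr),\label{eq:slack}
\end{align}
which gives \eqref{eq:count}.

Now take a shortest directed path from a deficient hospital to $X$, and let its last arc go from $h$ to $r$. Inequality \eqref{eq:count} is strict for this $h$. Indeed, in Case~1 the resident $r$ lies in $M(h)\cap X$ but not in $N(h)$. In Case~2, either $h$ is deficient or its predecessor on the path lies in $N(h)\cap(Z\setminus X)$, so one of the last two terms of \eqref{eq:slack} is positive. Summing over $S$ gives the contradiction
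\[
|X|\ge\sum_{h\in S}|M(h)\cap X|>\sum_{h\in S}|N(h)\cap X|=|X|.
\]
So Rule~3 deletes no edge of $M$.\qed
\end{proof}

From now on we consider a run that does not answer ``no solution'', and all sets have their final values. Only the next lemma uses shallowness.

\begin{lemma}\label{lem:shallow}
Every $r\in U$ has an edge in $B\cup T$.
\end{lemma}

\begin{proof}
No fixed edge is ever deleted in this run, as that would lead to the answer ``no solution''. Consequently, an edge that is offered at some time remains offered.

If $r$ has exactly one alive edge, this edge is fixed and hence offered. So suppose that $r$ has at least two alive edges. Then $r$ has no forced edge, so its list is shallow and it entered $U$ through Rule~1. By shallowness,
\begin{equation}\label{eq:tie}
\text{for each tie in the list of $r$, some edge in or below that tie is alive.}
\end{equation}
By \eqref{eq:tie} and (F2), Rule~3 was never applied to $r$.

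Let $(r,h)$ be an offered edge that $r$ likes best. If it is alive, we are done. Otherwise, by the choice of $h$, it was not deleted by Rule~1. So it was deleted by Rule~2, applied to a binding edge $(r,h')$ with $h'\ne h$ and $h'\succeq_r h$. This edge is offered, so $h'\sim_r h$. That application of Rule~2 removed all edges in or below the tie containing $h$ and $h'$, other than $(r,h')$. By \eqref{eq:tie}, the offered edge $(r,h')$ is alive.\qed
\end{proof}

By Lemma~\ref{lem:shallow}, (F2) and Rule~1, the set $M^*\subseteq B\cup T$ is a matching for $q^*$, and it matches exactly the residents of $U$.

\begin{lemma}\label{lem:opt}
The matching $M^*$ contains $Q$ and is strongly stable for $q^*$, and $q^*$ is optimal. The matching of every optimal solution matches exactly $U$.
\end{lemma}

\begin{proof}
A resident with a forced edge lies in $U$ and has no other alive edge, so $Q\subseteq M^*$. Next we show that
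\begin{equation}\label{eq:load}
\min\{q(h),|M^*(h)|\}=\min\{q(h),|A(h)|\}\qquad\text{for every }h.
\end{equation}
The inequality $\le$ holds because $M^*\subseteq A$. If $T(h)\ne\emptyset$, then $|M^*(h)|\ge|B(h)|+k(h)\ge q(h)$. If $T(h)=\emptyset$, then $M^*$ contains all alive offered edges at $h$, and there are at least $\min\{q(h),|A(h)|\}$ of them. This proves \eqref{eq:load}.

Let $(r,h)\notin M^*$ satisfy $h\succeq_r M^*(r)$. This edge is not binding, for otherwise $r$ would lie in $U$ and Rule~2 would delete its edge in $M^*$. Hence $|A(h)|\ge q(h)$, and $h$ is full by \eqref{eq:load}. All edges of $M^*$ are offered, so by (F1) every member of $M^*(h)$ is at least as good as $r$. If $h\succ_r M^*(r)$, then $(r,h)$ is not even offered, by Rule~1. In that case every member of $M^*(h)$ is strictly better than $r$, again by (F1). Thus (S1) and (S2) hold.

Finally, let $M\supseteq Q$ be strongly stable for some $q'\ge q$. By \eqref{eq:inv} and \eqref{eq:load},
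\begin{align*}
\sum_h\bigl(q'(h)-q(h)\bigr)&\ge|M|-\sum_h\min\{q(h),|M(h)|\}\\
&\ge|U|-\sum_h\min\{q(h),|A(h)|\}=\sum_h\bigl(q^*(h)-q(h)\bigr).
\end{align*}
So $q^*$ is optimal. Equality forces $|M|=|U|$, and then $M$ matches exactly $U$.\qed
\end{proof}

Lemmas~\ref{lem:inv}--\ref{lem:opt} prove Theorem~\ref{thm:alg}. Since residents with forced edges may have any list, we also get an algorithm for all instances.

\begin{corollary}
Suppose that all resident lists are shallow, except for $b$ lists of length at most $\Delta$. Then \MS{+} is solvable in time $(\Delta+1)^b$ times a polynomial in the input size.
\end{corollary}

\begin{proof}
Append a new private hospital of quota one to each exceptional list. A resident with such a list is now always matched, and being matched to the private hospital corresponds to being unmatched in the original instance. Try every choice of one forced edge for each exceptional resident.\qed
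\end{proof}

\subsection{Hardness for all other shapes}\label{sec:hard}

Suppose that a hereditary family $\mathcal S$ contains a shape that is not shallow. Keeping two members of an offending tie and two hospitals above it, we see that $\mathcal S$ contains $\langle1,1,2\rangle$ or $\langle2,2\rangle$. It then also contains $\langle1\rangle$, $\langle1,1\rangle$ and $\langle2\rangle$.

\medskip
\noindent\textbf{Reduction.} Given a 3-SAT formula, we create the following agents for each variable $x$, each literal $\lambda\in\{x,\bar x\}$ and each clause $C$. The resident $b_{C,\lambda}$ exists when $\lambda\in C$. All quotas are one, and square brackets denote an arbitrary strict order.
\[
\begin{array}{r@{\;:\;\;}l@{\qquad\qquad}r@{\;:\;\;}l}
a_\lambda & v_\lambda & v_\lambda & a_\lambda,\ [\,b_{C,\bar\lambda}:\bar\lambda\in C\,],\ c_x\\[2pt]
b_{C,\lambda} & v_{\bar\lambda},\ g_C & g_C & [\,b_{C,\lambda}:\lambda\in C\,],\ d_C\\[2pt]
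c_x & v_x,\ v_{\bar x},\ (z_x,z'_x) & z_x,\ z'_x & c_x\\[2pt]
d_C & (g_C,z_C) & z_C & d_C
\end{array}
\]
Residents are on the left. If $\langle1,1,2\rangle\notin\mathcal S$, we tie $v_x$ and $v_{\bar x}$ in the list of $c_x$. The proof below applies to both versions.

\begin{lemma}\label{lem:sat}
The formula is satisfiable if and only if some $q'\ge q$ is solvable.
\end{lemma}

\begin{proof}
Take a satisfying assignment. Match $v_\lambda$ to all its neighbors if $\lambda$ is true, and only to $a_\lambda$ otherwise. Match $g_C$ to the residents $b_{C,\lambda}$ with $\lambda$ true, of which there is at least one. Match $z_C$ to $d_C$. Set each quota to the larger of one and the load. If an edge $(r,h)$ outside this matching $M$ has $h\succeq_r M(r)$, then either $h=v_\lambda$ with $\lambda$ false, or $(r,h)=(d_C,g_C)$. In both cases $h$ is full with residents strictly better than $r$. So $M$ is strongly stable.

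Conversely, let $M$ be strongly stable for some $q'\ge q$. An empty hospital is not full. Hence $c_x$ is matched to $v_x$ or $v_{\bar x}$, since otherwise it blocks with an empty one of $z_x,z'_x$. Declare $\lambda$ true if $M(c_x)=v_\lambda$. Similarly, $d_C$ is matched to $z_C$. By (S2), $g_C$ is full, so it holds some $b_{C,\lambda}$. This resident prefers $v_{\bar\lambda}$. By (S1), $v_{\bar\lambda}$ does not hold the last resident on its list. So $\lambda$ is true and $C$ is satisfied.\qed
\end{proof}

A matching serves as a certificate for membership in NP, since we may take $q'(h)=\max\{q(h),|M(h)|\}$. Together with Theorem~\ref{thm:alg}, this proves Theorem~\ref{thm:dich}(a).

\section{MINSUM Problem with Quota Reductions}\label{sec:minus}

\subsection{Reductions only, with strict resident lists}

Given an \HRHT\ instance, start with the empty matching. While some unmatched resident has a nonempty list, assign it to the first hospital $h$ on its list. If $h$ now holds $q(h)+1$ residents, let $r$ be a worst one, and delete all edges $(r',h)$ with $r\succeq_h r'$ from the lists and from the matching. Let $M^*$ be the final matching. The process takes linear time, because $r$ can be found by scanning the list of $h$ from its end, and all scanned entries are deleted.

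Call $h$ \emph{contested} in a matching $M$ if $h\succ_r M(r)$ for some edge $(r,h)$ of the original instance. Put $q^*(h)=|M^*(h)|$ if $h$ is contested in $M^*$, and $q^*(h)=q(h)$ otherwise.

\begin{lemma}\label{lem:minus}
The vector $q^*$ is an optimal solution of \MS{-}. If ties have length at most $\ell+1$, then $q^*(h)\ge q(h)-\ell$ for every $h$.
\end{lemma}

\begin{proof}
If $h\succ_r M^*(r)$, then $(r,h)$ was deleted, so all members of $M^*(h)$ are strictly better than $r$. Also, $h$ is full under $q^*$. Hence $M^*$ is strongly stable for $q^*$.

Let $M$ be strongly stable for some $q'\le q$. We show that no edge of $M$ is deleted. Otherwise, consider the first step that deletes an edge $(r,h)\in M$. Just before the deletion, $h$ holds $q(h)+1$ residents, all at least as good as $r$. One of them, say $r'$, is not in $M(h)$. The edges that $r'$ prefers to $h$ were deleted earlier, so they are not in $M$. Thus $h\succ_{r'}M(r')$, contradicting (S1). It follows that $M^*(r)\succeq_r M(r)$ for every resident $r$.

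Let $C$ be the set of hospitals contested in $M$. It contains all hospitals contested in $M^*$, and its members are full in $M$. A resident matched into $C$ by $M$ is also matched into $C$ by $M^*$: it has either the same partner or a better one, and a better one is contested in $M$. Therefore
\begin{align*}
\sum_h\bigl(q(h)-q'(h)\bigr)&\ge\sum_{h\in C}\bigl(q(h)-|M(h)|\bigr)\\
&\ge\sum_{h\in C}\bigl(q(h)-|M^*(h)|\bigr)\ge\sum_h\bigl(q(h)-q^*(h)\bigr).
\end{align*}

Finally, a hospital $h$ contested in $M^*$ has performed a deletion. After its last deletion it held at least $q(h)+1-(\ell+1)$ residents, and its load did not fall afterwards.\qed
\end{proof}

\subsection{Hardness with ties in resident lists}

\begin{lemma}\label{lem:vc}
\MS{-} and \MS{\pm} are NP-hard when every resident's list has shape $\langle2\rangle$.
\end{lemma}

\begin{proof}
We reduce from \textsc{Vertex Cover}~\cite{GJ}. Let $\Gamma=(V,F)$ have a minimum vertex cover of size $\tau$. Let the vertices be hospitals of quota $K=|F|+1$, and let the edges be residents, each adjacent to its two ends. Every agent is indifferent among all its neighbors.

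Let $M$ be strongly stable for any $q'$, and let $C$ be the set of full hospitals. Each resident has a neighbor to which it is not matched, and that neighbor is full by (S1) or (S2). So $C$ is a vertex cover. The total change is at least $K|C|-|F|>K(\tau-1)$.

Conversely, take a vertex cover $C$ of size $\tau$. Assign each edge to its end outside $C$ if there is one, and to either end otherwise. Lower the quotas in $C$ to their loads. The matching is strongly stable, and the total decrease is at most $K\tau$. Thus $\tau=\lceil\mathrm{OPT}/K\rceil$ in both problems.\qed
\end{proof}

\subsection{Hardness of changes in both directions}

\noindent\textbf{Reduction.} \textsc{Max-Cut} is NP-hard on graphs of maximum degree three~\cite{Yan}. Let $\Gamma=(V,F)$ be such a graph. At each vertex, give the incident edges distinct numbers from $\{1,2,3\}$. For $v\in V$ and $j\in\mathbb Z_4$, create a hospital $y_{v,j}$ and residents $p_{v,j},b_{v,j}$. For $e\in F$, create a hospital $g_e$ and residents $d_e,d'_e$. The lists are
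\[
\begin{array}{r@{\;:\;\;}l@{\qquad\qquad}r@{\;:\;\;}l}
p_{v,j} & y_{v,j-1},\ y_{v,j} & y_{v,j} & p_{v,j},\ (p_{v,j+1},b_{v,j})\\[2pt]
b_{v,j} & y_{v,j},\ g_e & g_e & (b_{u,i},b_{v,j}),\ (d_e,d'_e)
\end{array}
\]
where $e=uv$ has number $i$ at $u$ and number $j$ at $v$. If no edge has number $j$ at $v$, then $b_{v,j}$ lists only $y_{v,j}$. The residents $d_e,d'_e$ list only $g_e$. The hospitals $y_{v,1}$ and $y_{v,3}$ have quota two, and all other hospitals have quota one.

\begin{lemma}\label{lem:cut}
The optimum of \MS{\pm} on this instance is $2|V|+\mu$, where $\mu$ is the least number of uncut edges in a bipartition of $V$.
\end{lemma}

\begin{proof}
Take a bipartition into sides $0$ and $1$. If $v$ is on side $0$, let each $y_{v,j}$ hold $p_{v,j}$. If $v$ is on side $1$, let each $y_{v,j}$ hold $p_{v,j+1}$ and $b_{v,j}$. Let $g_e$ hold those members of its first tie that are still unmatched. Set every quota equal to the load. A resident who prefers a hospital to its own assignment is strictly worse than everyone held there, so the matching is strongly stable. The total change is two for each vertex, one for each uncut edge, and zero for each cut edge.

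Conversely, let $M$ be strongly stable for some $q'$. Fix $v$ and omit it from the subscripts. Both members of the tie of $y_j$ rank $y_j$ first, so by (S1) it holds both or neither. Put $x_j=1$ or $x_j=0$ accordingly.

If $x_j=1$, then by (S1) the hospital $y_j$ also holds $p_j$, unless $x_{j-1}=1$. So $q'(y_j)\ge3-x_{j-1}$. If $x_j=0$, then $y_j$ is full by (S1) applied to $b_j$, so $q'(y_j)\le1-x_{j-1}$. In either case,
\[
|q'(y_j)-q(y_j)|\ \ge\ |x_j-x_{j-1}|+
\begin{cases}x_j&\text{if $j$ is even,}\\ 1-x_j&\text{if $j$ is odd.}\end{cases}
\]
Let $D=\sum_j|x_j-x_{j-1}|$. The number $|x_0-x_1+x_2-x_3|$ is at most $|x_0-x_1|+|x_2-x_3|$ and at most $|x_1-x_2|+|x_3-x_0|$, so it is at most $D/2$. Hence the total change at the four hospitals of $v$ is at least $2+D/2$. This is at least three if the $x_j$ are not all equal, in which case we call $v$ \emph{mixed}.

Next let $e=uv$ have numbers $i$ and $j$, and suppose that $x_{u,i}=x_{v,j}$. The best residents of $g_e$ that are not matched to a hospital they prefer form a tie of length two. So (S1) excludes $q'(g_e)=1$.

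Put each $v$ on the side given by a most frequent value of $x_{v,j}$ over the numbers $j$ of its edges. At most one of these values differs from the chosen side, and this happens only if $v$ is mixed. Each uncut edge $e$ either has $q'(g_e)\ne1$ or is the unique such exceptional edge of a mixed vertex. Hence the total change is at least $2|V|+\mu$.\qed
\end{proof}

A hereditary family with a tie contains $\langle2\rangle$, so Lemmas~\ref{lem:minus} and~\ref{lem:vc} prove Theorem~\ref{thm:dich}(b). A hereditary family that allows a list of length at least two contains $\langle2\rangle$ or $\langle1,1\rangle$, so Lemmas~\ref{lem:vc} and~\ref{lem:cut} give the hardness in part~(c). If all resident lists have length at most one, each hospital can be treated separately. Its solvable quotas are zero, the partial sums of the shape of its list, and all numbers exceeding its degree, and we choose the nearest one. This completes the proof of Theorem~\ref{thm:dich}.

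\section{MINMAX and MINCOST Problems}\label{sec:approx}

We reduce from the following gap problem. For every fixed $0<\delta<1$, given a graph $\Gamma=(V,F)$ and a partition of $V$ into classes $V_1,\dots,V_p$, it is NP-hard to distinguish between two cases:
\begin{description}
\item[Yes:] some independent set meets every class;
\item[No:] every independent set meets at most $\delta p$ classes.
\end{description}
This is the hardness of \textsc{Label Cover} with perfect completeness~\cite{ALMSS,Raz}, expressed through the consistency graph of Feige et al.~\cite{FGLSS}. Each constraint gives a class, whose vertices are its satisfying pairs of labels. Two vertices are adjacent if they give different labels to some variable.

\subsection{Reduction}

Let $s,t,J,L$ be positive integers such that $t$ divides $J$. We define the agents and lists of an \HRHT\ instance $G(s,t,J,L)$, and choose its quotas later.

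\medskip
\noindent\textbf{Class gadget:} For each class $V_i$ and each $1\le j\le J$, create a hospital $w_{i,j}$ and a set $B_{i,j}$ of $s+1$ residents adjacent to it. Set aside one resident of each $B_{i,j}$, and partition the other $Js$ residents of this class into \emph{blocks} of size $t$. For each $v\in V_i$ and each of these blocks $P$, create a hospital $y_{v,P}$ adjacent to the residents of $P$. Let $Y_v$ be the set of the $Js/t$ hospitals created for $v$.

\medskip
\noindent\textbf{Edge gadget:} For each $e\in F$ and each $1\le j\le L$, create a hospital $g_{e,j}$ and a set $D_{e,j}$ of $s+1$ residents adjacent to it. For $j<L$, one resident $d_{e,j}\in D_{e,j}$ is also adjacent to $g_{e,j+1}$. For each end $v$ of $e$, create a set $C_{e,v}$ of $s$ residents. Each $c\in C_{e,v}$ is adjacent to a new hospital $z_c$, to all of $Y_v$, and to $g_{e,1}$.

\medskip
The $w$- and $g$-hospitals are called \emph{test} hospitals, and the $y$- and $z$-hospitals are called \emph{auxiliary}. Each auxiliary hospital $h$ has one further neighbor $a_h$, who is adjacent only to $h$.

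\medskip
\noindent\textbf{Master lists:} Residents rank their neighbors by one strict order of the form
\[
\text{$z$-hospitals}\ \succ\ \text{$y$-hospitals}\ \succ\ \text{$w$-hospitals}\ \succ\ \text{$g$-hospitals},
\]
in which $g_{e,j}\succ g_{e,j+1}$. Hospitals rank their neighbors by one weak order of the form
\[
\text{residents $a_h$}\ \succ\ \text{members of the sets $C_{e,v}$}\ \succ\ \text{sets $B_{i,j}$}\ \succ\ \text{sets $D_{e,j}$},
\]
in which $D_{e,j}\succ D_{e,j+1}$. The ties of this order are exactly the sets $B_{i,j}$ and $D_{e,j}$. So all ties have length at most $s+1$.

\subsection{Correctness}

\begin{lemma}\label{lem:yes}
In the Yes case, for every $\kappa\in\{1,\dots,s\}$ there is a solvable quota vector with the following values. All $w_{i,j}$ and all $g_{e,1}$ have quota $\kappa$. Exactly $pJs/t$ of the $y$-hospitals have quota $t+1$, and at most $s|F|$ of the $z$-hospitals have quota $2$. All remaining hospitals have quota $1$.
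\end{lemma}

\begin{proof}
Let $I$ be an independent set with exactly one vertex in each class. Match every $a_h$ to $h$. For $v\in I$, match each block $P$ of its class to $y_{v,P}$, and match each $c\in C_{e,v}$ to $z_c$. Match the set-aside resident of $B_{i,j}$ to $w_{i,j}$.

Every edge $e$ has an end outside $I$, so at least $s$ members of its two sets $C_{e,v}$ are still unmatched. Match the best $\kappa$ of them to $g_{e,1}$. For $j<L$, match $d_{e,j}$ to $g_{e,j+1}$. Give the $w$-hospitals quota $\kappa$, and give each other hospital a quota equal to its load. These quotas have the stated values.

It remains to check (S1). Every neighbor of $w_{i,j}$ is matched to it or to a better hospital. For $v\in I$, the same holds for the hospitals in $Y_v$ and for the hospitals $z_c$ with $c\in C_{e,v}$. Every other auxiliary hospital, and every $g_{e,j}$ with $j>1$, is full with its unique first choice. Finally, $g_{e,1}$ is full, and it strictly prefers its residents to every neighbor who would like to move to it.\qed
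\end{proof}

\begin{lemma}\label{lem:no}
In the No case, every solvable $q'$ has the following properties.
\begin{enumerate}
\item[(i)] Some test hospital has quota $0$ or at least $s+1$.
\item[(ii)] If all quotas are positive, then at least $\min\{L,(1-\delta)pJ\}$ test hospitals have quota at least $s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be strongly stable for $q'$. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $D$ be a tie in the list of a hospital $h$ with $q'(h)\ge1$. If $M(h)\subseteq D$ and no member of $D$ is matched to a hospital it prefers to $h$, then $M(h)=D$.
\end{itemize}
Indeed, for $r\in D\setminus M(h)$, condition (S1) would require $h$ to hold a resident strictly better than $r$.

Call $v$ \emph{active} if some hospital in $Y_v$ holds a resident of its block. If $v$ is active, then by (S1) every $c\in C_{e,v}$ is matched to that hospital or a better one. In particular, $c$ is not matched to $g_{e,1}$.

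Suppose first that the active vertices form an independent set. Then at least $(1-\delta)p$ classes $V_i$ contain no active vertex. For such a class, no member of $B_{i,j}$ is matched to a $y$-hospital. By $(*)$, each of the $J$ hospitals $w_{i,j}$ has quota $0$ or at least $s+1$. Both claims follow.

Otherwise, both ends of some edge $e$ are active. Then $M(g_{e,1})\subseteq D_{e,1}$. For every $j$, the members of $D_{e,j}$ rank $g_{e,j}$ first. By $(*)$, either $q'(g_{e,1})=0$ or $M(g_{e,1})=D_{e,1}$, which gives~(i). Now let all quotas be positive. If $M(g_{e,j})=D_{e,j}$ and $j<L$, then $M(g_{e,j+1})\subseteq D_{e,j+1}$, and equality holds by $(*)$. By induction, all $L$ hospitals $g_{e,j}$ have quota at least $s+1$.\qed
\end{proof}

\subsection{The maximum change}

\begin{proof}[of Theorem~\ref{thm:minmax}]
For an integer $b\ge0$, apply Lemma~\ref{lem:minus} to the quotas $q(h)+b$. It returns a solvable $q'$ with $b-\ell\le q'(h)-q(h)\le b$ for all $h$. Choosing $b=\ell$, $b=0$ and $b=\lfloor\ell/2\rfloor$ gives a solution of value at most $\rho$ for \MM{+}, \MM{-} and \MM{\pm}, respectively. The same lemma tests whether $q$ itself is solvable. If it is, we return $q$, and otherwise the optimum is at least one. This is a $\rho$-approximation.

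For the lower bound, take $\delta=1/2$ and the instance $G(\ell,1,1,1)$ with the following quotas.
\begin{center}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{l|ccc}
 & \MM{+} & \MM{-} & \MM{\pm}\\ \hline
test hospitals & $1$ & $\ell$ & $\lceil\ell/2\rceil$\\
auxiliary hospitals & $1$ & $2$ & $1$
\end{tabular}
\end{center}
In the Yes case, Lemma~\ref{lem:yes} gives a solvable vector that leaves the test quotas unchanged and has all auxiliary quotas in $\{1,2\}$. So the optimum is at most one. In the No case, Lemma~\ref{lem:no}(i) shows that some test quota must leave the interval $[1,\ell]$. In each of the three models, this takes a change of at least $\rho$.

The instance has $n=O(\ell\sigma)$ agents, where $\sigma=|V|+|F|$. If ties are unrestricted, take $\ell=\sigma^c$ for a fixed integer $c>1/\varepsilon$. The reduction is still polynomial, and $n^{1-\varepsilon}=O(\sigma^{(c+1)(1-\varepsilon)})=o(\ell)$. So for large $\sigma$, an $n^{1-\varepsilon}$-approximation separates the two cases.\qed
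\end{proof}

\subsection{General costs}

\begin{proof}[of Theorem~\ref{thm:cost}]
Let $\beta>0$. The algorithm of Ranjan et al.\ computes an optimal solution $q^*$ of \MS{+} that raises each quota by at most $\ell$ \cite[Theorem 1.2 and Section 5.2]{RNN}. For every solvable $q'\ge q$,
\begin{align*}
\sum_h f_h\bigl(q^*(h)-q(h)\bigr)&\le\alpha\sum_h\bigl(q^*(h)-q(h)\bigr)\\
&\le\alpha\sum_h\bigl(q'(h)-q(h)\bigr)\le\frac\alpha\beta\sum_h f_h\bigl(q'(h)-q(h)\bigr).
\end{align*}
This is the upper bound.

Now let $1\le\rho<\alpha/\beta$. Choose $f\in\mathcal F$ and $1\le s\le\ell$ with $f(s)/s=\alpha$. Choose $\varphi\in\mathcal F$ and $t\ge1$ with $\rho\,\varphi(t)/t<\alpha$, and then a rational $0<\delta<1$ with
\begin{equation}\label{eq:gap}
\rho\left(\frac{\varphi(t)}t+\delta\right)<(1-\delta)\alpha.
\end{equation}
None of these choices depends on the input. Given an instance of the gap problem for this $\delta$, let $J$ be the least positive multiple of $t$ with $J\ge|F|\varphi(1)/\delta$. Build $G(s,t,J,pJ)$ with unit quotas. Give the test hospitals the cost function $f$ and the auxiliary hospitals the cost function $\varphi$. The instance has polynomial size, and its ties have length at most $\ell+1$.

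In the Yes case, Lemma~\ref{lem:yes} with $\kappa=1$ gives a solution of cost at most
\[
\frac{pJs}t\,\varphi(t)+s|F|\varphi(1)\le pJs\left(\frac{\varphi(t)}t+\delta\right).
\]
In the No case, by Lemma~\ref{lem:no}(ii) and the monotonicity of $f$, every solution costs at least $(1-\delta)pJf(s)=pJs(1-\delta)\alpha$. By \eqref{eq:gap}, a $\rho$-approximation separates the two cases.\qed
\end{proof}

\section{Conclusion}

Assuming $\mathrm P\ne\mathrm{NP}$, the largest hereditary class of resident lists for which the total quota change can be minimized efficiently consists of the shallow lists for increases, the strict lists for decreases, and the lists of length at most one for changes in both directions. For \HRHT\ instances, the known proposal algorithms already attain the best possible ratios for the maximum change and for general costs of increases.

We have not determined the approximability of \MS{\pm}. In particular, we do not know whether it has a constant-factor approximation on \HRHT\ instances, or whether it is fixed-parameter tractable there in the total change.

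\end{document}
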